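\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{booktabs}
\usepackage{tikz}

\newcommand{\nnip}{\textsf{nni+}\xspace}
\newcommand{\dn}{d_{\mathrm{nni+}}}
\newcommand{\de}{d_{\mathrm{nni+}_1}}
\newcommand{\dgnni}{d_{\mathrm{gNNI}}}
\newcommand{\dcl}{d_{\mathrm{CL}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\APX}{\textsf{APX}\xspace}

\title{Local distances between mutation trees: a short proof of their complexity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Local distances between mutation trees}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Applied computing~Computational biology}
\ccsdesc[300]{Mathematics of computing~Trees}
\keywords{mutation trees, rearrangement distances, nni+, NP-completeness, vertex cover}

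\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Two reconstructions of the history of a tumor can be compared by counting the local moves that lead from one mutation tree to the other. Cunha, Kuipers and Nascimento classified three such distances. The \nnip distance, whose moves shift a group of sibling subtrees by one level, is given by an exact formula that can be evaluated in polynomial time. Its elementary version, which shifts a single subtree, is \NP-complete, and so is the rotation-free generalized NNI (gNNI) distance.

We give a short, self-contained proof of this classification. The main simplification is a new reduction for the elementary distance. It uses trees of depth at most three, and its lower bound is a direct count of moves that makes no reference to their order. We obtain the \nnip formula by writing down the middle tree of a shortest path, and we evaluate it in $O(n^{5/2})$ time for trees with $n$ mutations.
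\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{mutation tree} records which mutations of a tumor arose in cells that already carried which others. Its root stands for the healthy cell, and each remaining node is one mutation. Sequencing errors usually leave several trees consistent with the data~\cite{jahn2016tree}, and one would like to know how far apart these trees are. A natural answer is the least number of small edits that lead from one to the other.

\subparagraph{Earlier work on local moves.}
Bernardini et al.~\cite{bernardini2019} studied edits that reattach a subtree at an arbitrary node. Jahn, Beerenwinkel and Zhang~\cite{jahn2021} defined a local edit, the generalized nearest neighbor interchange (gNNI), in which the two ends of an edge trade subtrees. Cunha, Kuipers and Nascimento~\cite{ckn} introduced \nnip, where subtrees cross the edge in one direction only, and its elementary version, where just one subtree crosses. Their main result is that the \nnip distance has an exact formula, computable in $O(n^3)$ time, while the elementary distance and the gNNI distance without rotations are \NP-complete. We know of no other proof of this result.

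\subparagraph{Why a new proof.}
Most of the work in~\cite{ckn} goes into the elementary distance. The reduction there encodes \textsc{Vertex Cover} by cycles of precedence constraints, with a gadget of fourteen mutations per vertex. One then has to show that an arbitrary sequence of moves obeys these constraints in every gadget where it spends no extra move. This takes a charging scheme and five lemmas, three of which are proved by case analysis in an appendix. Our reduction has no precedence constraints. The vertex cover is read off from the set of vertex labels that move at all.

\subparagraph{Contributions.}
We prove all three parts of the classification, without using any result of~\cite{ckn}.
\begin{itemize}
\item The elementary distance is \NP-complete, and \APX-hard, already for trees of depth at most three (\autoref{thm:elementary}); the trees of~\cite{ckn} have depth five. The construction is new. It shares two ideas with~\cite{ckn}: a leaf that must travel between two prescribed parents, and the payment for a direct jump of such a leaf by the move that made those parents adjacent.
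\item The \nnip distance is $\mathrm N+\nu(B)$, the formula of~\cite{ckn}, and it can be computed in $O(n^{5/2})$ time (\autoref{thm:nniplus}). The description of trees by compatible clusters, the tangle graph $B$, the parking of a label on a singleton, and the use of K\H{o}nig's theorem all come from~\cite{ckn}. We replace their classification of conflict arcs and their topological schedule by one explicit tree, which both inputs reach by up-moves. We also shorten the proof that a change of one cluster is a move (\autoref{lem:move}).
\item The gNNI distance is $\dcl+\fvs(D)$, and it is \NP-complete and \APX-hard at depth two (\autoref{thm:gnni}). This argument was already short. We keep the one of~\cite{ckn}, and include it so that the proof is complete.
\end{itemize}
Passing through a common coarsening of two trees goes back to Robinson and Foulds~\cite{rf1981} and underlies the 2-approximation in~\cite{ckn}. Vertex covers of bipartite incompatibility graphs were used earlier by Owen and Provan~\cite{owen2011} to compute geodesics in tree space.

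\section{Mutation trees and the three operations}\label{sec:ops}

\subparagraph{Trees and moves.}
Fix a set $L$ of $n$ labels. A \emph{mutation tree} is a tree $T$ on $L\cup\{0\}$, rooted at $0$. The children of a node $u$ form the set $\ch_T(u)$. The \emph{cluster} $T_v$ of a label $v$ consists of $v$ and its descendants, and the labels of $T_v\setminus\{v\}$ are \emph{below} $v$. The clusters determine the ancestor relation, and hence the tree.

\begin{definition}\label{def:moves}
Let $w\in L$ have parent $u$, and choose $J_w\subseteq\ch_T(w)$ and $J_u\subseteq\ch_T(u)\setminus\{w\}$, not both empty. The \emph{gNNI move} at $w$ with these sets makes the nodes of $J_w$ children of $u$ and the nodes of $J_u$ children of $w$. It is an \emph{\nnip move} if $J_u=\emptyset$ (an \emph{up-move}) or $J_w=\emptyset$ (a \emph{down-move}). It is \emph{elementary} if $|J_u|+|J_w|=1$. The least numbers of moves of these three kinds that turn $S$ into $T$ are written $\dgnni(S,T)$, $\dn(S,T)$ and $\de(S,T)$.
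\end{definition}

These are the operations of~\cite{ckn}; in particular, gNNI never includes the rotations of~\cite{jahn2021}. Each move is reversed by a move of the same kind. Lifting a node of depth two gives the root one more child, so at most $n$ elementary moves turn any tree into the star. All three distances are therefore at most $2n$, and the problem of deciding whether one of them is at most a given integer lies in \NP. As usual, we call a distance \NP-complete if this problem is.

\subparagraph{Tools.}
Let $\tau(G)$ be the minimum size of a vertex cover of a graph $G=(V,E)$, and $\nu(G)$ the maximum size of a matching. Deciding whether $\tau(G)\le k$ is \NP-complete~\cite{karp1972}, and finding a minimum vertex cover is \APX-hard on cubic graphs~\cite{alimonti2000}. If $G$ is bipartite, then $\tau(G)=\nu(G)$ by K\H{o}nig's theorem~\cite{schrijver2003}, and a maximum matching and a minimum cover can be found in $O(|V|^{5/2})$ time~\cite{hopcroft1973}. Both of our hardness proofs end with the following remark.

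\begin{observation}\label{obs:hard}
Let $d$ be one of the three distances. Suppose that a polynomial-time algorithm maps each graph $G$ to trees $S,T$ and an integer $K$ such that
\begin{enumerate}
\item $d(S,T)\le K+\tau(G)$;
\item any sequence of $m$ moves from $S$ to $T$ yields, in polynomial time, a vertex cover of $G$ of size at most $m-K$;
\item $K=O(|V|)$ on cubic graphs.
\end{enumerate}
Then $d$ is \NP-complete, and finding a shortest sequence is \APX-hard.
\end{observation}
\begin{proof}
By (1) and (2), $d(S,T)=K+\tau(G)$. A cubic graph has $\tau(G)\ge|E|/3=|V|/2$, so (3) gives $d(S,T)=O(\tau(G))$. The cover in (2) exceeds $\tau(G)$ by at most $m-d(S,T)$. Thus the map is an L-reduction~\cite{py1991} from vertex cover on cubic graphs.
\end{proof}

\section{The elementary distance is hard at depth three}\label{sec:elementary}

An elementary move takes a label $v$ with parent $p$ and gives it a new parent $q\ne v$ adjacent to $p$. We say that $v$ \emph{moves} and write $v\colon p\to q$. The move creates exactly one edge, $\{v,q\}$. The descendants of $v$ keep their parents, and we do not count them as moving.

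\begin{theorem}\label{thm:elementary}
The distance $\de$ is \NP-complete and \APX-hard, even if $S$ has depth at most two and $T$ has depth at most three.
\end{theorem}

\subparagraph{The idea.}
A leaf that has to get from $p$ to $q$ normally needs two moves. If we spend one move to make $p$ and $q$ adjacent, the leaf needs only one, and the total is again two. So one such leaf pays for the edge $\{p,q\}$, and two such leaves make it profitable. We put the vertices of $G$ directly under the root and add two leaves for each edge of $G$. To collect the profit on an edge, one of its ends must leave the root, and the return to the root costs a move. It remains to let a vertex visit any number of its neighbors while returning only once. For this we add \emph{ferries} that carry it from one neighbor to the next, and single leaves that pay for the edges created on the way.

\subsection{Hubs, ferries and parcels}

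Given a graph $G=(V,E)$, we define $S$ and $T$ by naming the two parents of each label (\autoref{fig:instance}).
\begin{itemize}
\item Each vertex $a\in V$ is a label, called a \emph{hub}. Its parent is $0$ in both trees.
\item For each $a\in V$ and each ordered pair $(b,c)$ of distinct neighbors of $a$, there is a \emph{ferry} $f^a_{bc}$. Its parent is $b$ in $S$ and $c$ in $T$. Let $F$ be the set of ferries.
\item A \emph{parcel} $[p,q]$ is a leaf whose parent is $p$ in $S$ and $q$ in $T$. We add the parcels $[a,c]$ and $[c,a]$ for each edge $\{a,c\}\in E$, and the parcels $[a,f]$ and $[0,f]$ for each ferry $f=f^a_{bc}$.
\end{itemize}
The trees have polynomial size and the stated depths. Put
\[
K=3|E|+5|F|.
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\scriptsize,
  hub/.style={circle,draw,inner sep=0.5pt,minimum size=13pt},
  fer/.style={hub,fill=red!20},
  pc/.style={rectangle,draw,fill=blue!12,inner sep=1.5pt}]
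\begin{scope}
\node at (0.2,0.1) {\textbf{(i)} $S$};
\node[hub] (r) at (2.4,0) {$0$};
\node[hub] (b) at (0.35,-0.85) {$b$};
\node[hub] (a) at (2.4,-0.85) {$a$};
\node[hub] (c) at (4.1,-0.85) {$c$};
\node[pc] (of) at (5.2,-0.85) {$[0,f]$};
\node[fer] (f) at (0,-1.7) {$f$};
\node[pc] (ba) at (0.7,-1.7) {$[b,a]$};
\node[pc] (ab) at (1.55,-1.7) {$[a,b]$};
\node[pc] (af) at (2.4,-1.7) {$[a,f]$};
\node[pc] (ac) at (3.25,-1.7) {$[a,c]$};
\node[pc] (ca) at (4.1,-1.7) {$[c,a]$};
\draw (r)--(b) (r)--(a) (r)--(c) (r)--(of) (b)--(f) (b)--(ba)
      (a)--(ab) (a)--(af) (a)--(ac) (c)--(ca);
\end{scope}
\begin{scope}[xshift=7cm]
\node at (0.2,0.1) {\textbf{(ii)} $T$};
\node[hub] (r) at (2,0) {$0$};
\node[hub] (b) at (0.3,-0.85) {$b$};
\node[hub] (a) at (2,-0.85) {$a$};
\node[hub] (c) at (3.9,-0.85) {$c$};
\node[pc] (ab) at (0.3,-1.7) {$[a,b]$};
\node[pc] (ba) at (1.55,-1.7) {$[b,a]$};
\node[pc] (ca) at (2.45,-1.7) {$[c,a]$};
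\node[pc] (ac) at (3.45,-1.7) {$[a,c]$};
\node[fer] (f) at (4.35,-1.7) {$f$};
\node[pc] (af) at (3.9,-2.55) {$[a,f]$};
\node[pc] (of) at (4.8,-2.55) {$[0,f]$};
\draw (r)--(b) (r)--(a) (r)--(c) (b)--(ab) (a)--(ba) (a)--(ca)
      (c)--(ac) (c)--(f) (f)--(af) (f)--(of);
\end{scope}
\end{tikzpicture}
\caption{The trees for the path with edges $\{b,a\}$ and $\{a,c\}$. Parcels are drawn as boxes, and $f=f^a_{bc}$. The opposite ferry $f^a_{cb}$ and its two parcels are omitted.}\label{fig:instance}
\end{figure}

\begin{lemma}[upper bound]\label{lem:upper}
If $C$ is a vertex cover of $G$, then $\de(S,T)\le K+|C|$.
\end{lemma}
\begin{proof}
We use the three blocks of moves in \autoref{tab:blocks}. Each block is legal when the hubs other than $a$ are children of the root, the ferry and parcels that it moves still have their parents from $S$, and $a$ starts at the parent shown in the table.

Assign every edge of $G$ to one of its ends in $C$. The hubs of $C$ now make their tours, one after another. Let $\{a,c_1\},\dots,\{a,c_k\}$ be the edges assigned to $a$; if there are none, $a$ does nothing. The tour of $a$ begins with the exchange on $\{a,c_1\}$. For $i=2,\dots,k$, it continues with the loaded crossing of $f^a_{c_{i-1}c_i}$ and then the exchange on $\{a,c_i\}$. It ends with the move $a\colon c_k\to0$, after which all hubs are again children of the root. When the tours are over, each unused ferry makes its empty crossing.

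Every edge has had one exchange and every ferry one crossing, so all labels have their parents from $T$. We have used $3|E|+5|F|$ moves in blocks and at most $|C|$ moves to end tours.
\end{proof}

\begin{table}[t]
\centering\small
\caption{The blocks of \autoref{lem:upper}. In the two crossings, $f=f^a_{bc}$.}\label{tab:blocks}
\begin{tabular}{llll}
\toprule
 & exchange on $\{a,c\}$ & loaded crossing of $f$ & empty crossing of $f$\\
\midrule
parent of $a$ before & $p=0$, or a ferry $p$ & $b$ & $0$\\
 & that is a child of $c$ & & \\
\midrule
move 1 & $a\colon p\to c$ & $a\colon b\to f$ & $[a,f]\colon a\to0$\\
move 2 & $[a,c]\colon a\to c$ & $[a,f]\colon a\to f$ & $f\colon b\to0$\\
move 3 & $[c,a]\colon c\to a$ & $f\colon b\to0$ & $[a,f]\colon 0\to f$\\
move 4 & & $[0,f]\colon 0\to f$ & $[0,f]\colon 0\to f$\\
move 5 & & $f\colon 0\to c$ & $f\colon 0\to c$\\
\midrule
parent of $a$ after & $c$ & $f$, a child of $c$ & $0$\\
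\bottomrule
\end{tabular}
\end{table}

\subparagraph{An example.}
For the path of \autoref{fig:instance} we have $K=16$, and $\{a\}$ is a cover. The hub $a$ exchanges parcels with $b$, rides $f$ to $c$, exchanges parcels with $c$, and returns to the root. This takes $3+5+3+1$ moves. The empty crossing of $f^a_{cb}$ brings the total to $17=K+1$.

\subsection{Counting the moves}

\begin{lemma}[lower bound]\label{lem:lower}
From any sequence of $m$ elementary moves from $S$ to $T$, one obtains in polynomial time a vertex cover of $G$ of size at most $m-K$.
\end{lemma}
\begin{proof}
Call the unordered pair $\{p,q\}$ the \emph{route} of the parcel $[p,q]$. The edges of $G$ are routes with two parcels each, and there are $2|F|$ further routes with one parcel each. By construction, no parcel is an end of a route, and no route is an edge of $S$ or of $T$.

Charge each move of a parcel to the route of that parcel. Charge a move of a hub or ferry to the edge it creates, if this edge is a route. No move is charged twice. Let $Y$ be the set of hubs that move. Every ferry moves, and the last move of a hub or ferry creates an edge of $T$. So at least $|F|+|Y|$ moves are uncharged.

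Consider a route $\{p,q\}$ with $k$ parcels. If $p$ and $q$ are never adjacent, each of its parcels moves at least twice, and the route is charged at least $2k$ moves. Otherwise, some move of a hub or ferry creates the edge $\{p,q\}$, and each of the parcels moves at least once, so the route is charged at least $k+1$ moves. Hence a route with one parcel is charged at least $2$ moves, and an edge of $G$ at least $3$. Let $E'$ be the set of edges of $G$ with no end in $Y$. The ends of such an edge remain children of the root and are never adjacent, so the edge is charged at least $4$ moves. Altogether,
\[
m\ \ge\ (|F|+|Y|)+2\cdot2|F|+3|E|+|E'|\ =\ K+|Y|+|E'|.
\]
Adding to $Y$ one end of each edge of $E'$ gives the required cover.
\end{proof}

\begin{proof}[Proof of \autoref{thm:elementary}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} are conditions (1) and (2) of \autoref{obs:hard}. A cubic graph has $|E|=3|V|/2$ and $|F|=6|V|$, which gives condition (3).
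\end{proof}

\section{Changing clusters: the formulas for gNNI and nni+}\label{sec:clusters}

For the other two operations we follow~\cite{ckn} and keep track of clusters instead of parents.

\subsection{Trees and moves in terms of clusters}

\begin{definition}\label{def:compatible}
Let $v\ne x$ be labels, and let $A_v,A_x\subseteq L$ be sets assigned to them, with $v\in A_v$ and $x\in A_x$. The two sets are \emph{compatible} if
\[
A_v\cap A_x=\emptyset,\qquad\text{or}\qquad A_x\subseteq A_v\setminus\{v\},\qquad\text{or}\qquad A_v\subseteq A_x\setminus\{x\}.
\]
\end{definition}

The subscript of a set always names the label to which it is assigned. Note that $A_v=\{v\}$ is compatible with every $A_x$. The next lemma is a labelled form of the classical correspondence between trees and nested set systems.

\begin{lemma}\label{lem:family}
Sets $(A_v)_{v\in L}$ with $v\in A_v\subseteq L$ are the clusters of a mutation tree if and only if they are pairwise compatible.
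\end{lemma}
\begin{proof}
In a tree, the three cases of \autoref{def:compatible} say that $v$ and $x$ are unrelated, that $x$ is below $v$, and that $v$ is below $x$. Conversely, assume compatibility, and write $v\prec x$ if $v\in A_x\setminus\{x\}$. This is equivalent to $A_v\subseteq A_x\setminus\{x\}$, because the other two cases exclude $v\in A_x$. So $\prec$ is a strict partial order. If $v\prec x$ and $v\prec y$ with $x\ne y$, then $A_x$ meets $A_y$, so $x$ and $y$ are comparable. Thus $\prec$ is the descendant relation of a rooted forest, whose roots we attach to $0$.
\end{proof}

\begin{lemma}\label{lem:move}
Two trees $P,Q$ are one gNNI move apart if and only if $P_w\ne Q_w$ for exactly one label $w$. They are one \nnip move apart if and only if, moreover, one of $P_w,Q_w$ contains the other.
\end{lemma}
\begin{proof}
A move at $w$ removes the subtrees of $J_w$ from the cluster of $w$, adds those of $J_u$, and changes no other cluster. This proves necessity.

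Conversely, suppose that only the cluster of $w$ differs. The other clusters determine the ancestors of $w$ and their order, so $w$ has the same parent $u$ in $P$ and $Q$. Delete $w$ from each tree and give its children to $u$. The two resulting trees have the same clusters, so they are equal. Hence $P$ and $Q$ differ only in which children of $u$ in this common tree are attached to $w$. The move with $J_w=\ch_P(w)\setminus\ch_Q(w)$ and $J_u=\ch_Q(w)\setminus\ch_P(w)$ therefore turns $P$ into $Q$. Since $J_w\subseteq P_w\setminus Q_w$ and $J_u\subseteq Q_w\setminus P_w$, one of these sets is empty if $P_w$ and $Q_w$ are nested.
\end{proof}

\subparagraph{Conflicts.}
Fix $S$ and $T$, let $X=\{v\in L:S_v\ne T_v\}$, and put $\dcl(S,T)=|X|$. The \emph{conflict digraph} $D$ on $X$ has an arc $v\to x$, for $v\ne x$, if $S_v$ and $T_x$ are incompatible. We say that a label \emph{changes} when its cluster does.

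\begin{observation}\label{obs:cycle}
In any sequence of gNNI moves from $S$ to $T$, every directed cycle of $D$ contains a label that changes at least twice.
\end{observation}
\begin{proof}
Otherwise each label of the cycle changes exactly once. Let $x$ be the first of them to change, and let $v\to x$ be the arc of the cycle entering $x$. Just after $x$ changes, the tree has the incompatible clusters $S_v$ and $T_x$.
\end{proof}

\subsection{gNNI: feedback vertex sets}

A \emph{feedback vertex set} of $D$ is a set of vertices that meets every directed cycle. Let $\fvs(D)$ be the least size of such a set.

\begin{theorem}\label{thm:gnni}
For all mutation trees $S,T$ on $L$, we have $\dgnni(S,T)=\dcl(S,T)+\fvs(D)$. This distance is \NP-complete and \APX-hard, even for trees of depth at most two.
\end{theorem}
\begin{proof}
Each label of $X$ changes at least once. So in a sequence of $m$ moves, at most $m-|X|$ of them change more than once, and they form a feedback vertex set by \autoref{obs:cycle}. This gives the lower bound.

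For the upper bound, take a minimum feedback vertex set $Y$. First replace $S_y$ by $\{y\}$ for each $y\in Y$. Then replace $S_x$ by $T_x$ for each $x\in X\setminus Y$, in a topological order of $D-Y$. Finally replace $\{y\}$ by $T_y$ for each $y\in Y$. Singletons, and pairs of clusters from the same tree, are always compatible. The only other pairs that occur are $S_v$ and $T_x$, where $v,x\in X\setminus Y$ and $x$ precedes $v$ in the order. These are compatible because there is no arc $v\to x$. By Lemmas~\ref{lem:family} and~\ref{lem:move}, each of the $|X|+|Y|$ replacements is a gNNI move or does nothing.

For hardness, take the trees of \autoref{sec:elementary} and omit the ferries and their parcels; this is the instance used in~\cite{ckn}. Then $X$ is the set of non-isolated vertices of $G$. For distinct hubs $a$ and $c$, neither of $S_a,T_c$ contains the other, and they meet exactly when the parcel $[a,c]$ exists. So $D$ has two opposite arcs for each edge of $G$ and no other arcs, and its feedback vertex sets are the vertex covers of $G$ contained in $X$. By the two preceding paragraphs, \autoref{obs:hard} applies with $K=|X|$.
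\end{proof}

\subsection{nni+: the middle tree}

Split $X$ into the set $X_-$ of labels with $T_v\subsetneq S_v$, the set $X_+$ of labels with $S_v\subsetneq T_v$, and the remainder $X_\pm$. An \nnip move only shrinks or only enlarges a cluster, so each label of $X_\pm$ changes at least twice. Put
\[
\mathrm N=|X_-|+|X_+|+2|X_\pm|.
\]
A \emph{tangle} is a pair $(a,c)\in X_-\times X_+$ for which $T_a$ and $S_c$ are incompatible. The tangles are the edges of a bipartite graph $B$ on $X_-\cup X_+$.

The short sequence that we construct first shrinks clusters and then enlarges them. The following lemma reduces the task to finding the tree at which it turns around.

\begin{lemma}\label{lem:descent}
If $P$ and $M$ are trees with $M_v\subseteq P_v$ for all $v$, then $P$ can be turned into $M$ by one up-move at each label $v$ with $M_v\ne P_v$.
\end{lemma}
\begin{proof}
Replace $P_x$ by $M_x$ for each label $x$ in turn, treating the children in $P$ before their parent. If $x$ has been treated and $v$ has not, then $v$ is not below $x$ in $P$. So $P_x$ is disjoint from $P_v$ or contained in $P_v\setminus\{v\}$, and the same holds for its subset $M_x$. The sets thus stay pairwise compatible, and Lemmas~\ref{lem:family} and~\ref{lem:move} apply.
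\end{proof}

\begin{theorem}\label{thm:nniplus}
For all mutation trees $S,T$ on $L$, we have $\dn(S,T)=\mathrm N+\nu(B)$. The distance and a shortest sequence can be computed in $O(n^{5/2})$ time.
\end{theorem}
\begin{proof}
($\ge$) Let $(a,c)$ be a tangle, so that $c\to a$ is an arc of $D$. As $T_a$ meets $S_c$, the labels $a$ and $c$ have intersecting clusters in $S$ and also in $T$. If $a$ were below $c$ in $S$, we would have $T_a\subseteq S_a\subseteq S_c\setminus\{c\}$. If $c$ were below $a$ in $T$, we would have $S_c\subseteq T_c\subseteq T_a\setminus\{a\}$. Either would make $T_a$ and $S_c$ compatible. Hence $c\in S_a$ and $a\in T_c$, which makes $a\to c$ an arc as well. By \autoref{obs:cycle}, one of $a,c$ changes twice, although $\mathrm N$ counts it only once. Each edge of a matching in $B$ therefore adds a move to $\mathrm N$.

($\le$) By K\H{o}nig's theorem, $B$ has a vertex cover $Y$ of size $\nu(B)$. Define
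\[
M_v=\begin{cases}\{v\}&\text{if }v\in X_\pm\cup Y,\\ S_v\cap T_v&\text{otherwise.}\end{cases}
\]
These sets are pairwise compatible. It suffices to check two labels outside $X_\pm\cup Y$. If neither is in $X_-$, both have their clusters from $S$. If neither is in $X_+$, both have their clusters from $T$. Otherwise they are $a\in X_-$ and $c\in X_+$, with sets $T_a$ and $S_c$, and they are not a tangle because $Y$ covers $B$. So the sets $M_v$ are the clusters of a tree $M$.

Apply \autoref{lem:descent} to go from $S$ to $M$, and apply it in reverse to go from $M$ to $T$. A label of $X_\pm\cup Y$ changes at most twice, any other label of $X$ changes once, and no further label changes. This is at most $\mathrm N+|Y|$ moves.

For the running time, store all clusters as bit vectors, together with their sizes. For each $x$, one bottom-up pass through $S$ computes $|S_v\cap T_x|$ for all $v$. After these $O(n^2)$ steps, each containment or compatibility test between $S_v$ and $T_x$ takes constant time, so $B$ is built in $O(n^2)$ time. Finding $Y$ takes $O(n^{5/2})$ time. Each of the at most $2n$ up-moves from \autoref{lem:descent} is found in $O(n)$ time: the move at $x$ lifts the current children of $x$ that are not in $M_x$.
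\end{proof}

\section{Discussion and conclusion}\label{sec:conclusion}

Theorems~\ref{thm:elementary}, \ref{thm:gnni} and~\ref{thm:nniplus} together give the classification of Cunha, Kuipers and Nascimento. In each case the distance is an explicit baseline plus the size of a smallest set of labels that need one additional move. For \nnip this set covers a bipartite graph. For gNNI, and on our instances for the elementary operation, it can be made to cover an arbitrary graph.

The consequences drawn in~\cite{ckn} follow as before. A feedback vertex set of size at most $k$ in an $n$-vertex digraph can be found, if one exists, in $4^kk!\,n^{O(1)}$ time~\cite{chen2008}, so $\dgnni$ is fixed-parameter tractable in its excess over $\dcl$. The least total distance from a tree to $S$ and $T$ is the distance between $S$ and $T$, so computing the median value of two trees is \NP-hard for $\de$ and for $\dgnni$.

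Our reduction uses depth three only for the parcels that end below a ferry. We do not know whether the elementary distance remains hard when both trees have depth two. The questions of~\cite{ckn} on gNNI with rotations and on the parameterized complexity of $\de$ are not addressed by these arguments.

\end{document}
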